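# Sharp asymptotics and global two-sided bounds for space–time fractional kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Lim estimated the derivatives of the fundamental solution of $\partial_t^\alpha u+(-\Delta)^\beta u=0$ as $|x|^{2\beta}t^{-\alpha}$ tends to $0$ or $\infty$. We find the exact order of every such derivative, for all parameters. We extend the expansions to anisotropic complex symbols and find the optimal constant in the exponential regime. We then give conditions under which the bounds are two-sided on all of space–time. In particular, for $1<\alpha<2$ and $d=3$, the Duhamel kernel is nonnegative if and only if $3\alpha/(\alpha+1)\le2\beta\le2$.

## 1. Setting and previous results

Write $\mathbb N=\{1,2,\dots\}$ and $\mathbb N_0=\mathbb N\cup\{0\}$. The sign $\sim$ means that the ratio tends to $1$, and $\asymp$ that it lies between two positive constants. Tensors carry the Hilbert–Schmidt norm. Throughout,
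$$d\ge1,\quad 0<\alpha<2,\quad \sigma\in\mathbb R,\quad \rho=1-\sigma,\quad E(z)=E_{\alpha,\rho}(z)=\sum_{k\ge0}\frac{z^k}{\Gamma(\rho+\alpha k)}.$$

Let $a,b$ be smooth on $\mathbb R^d\setminus\{0\}$ and positively homogeneous of degrees $m>0$ and $\mu\ge0$. The symbol $a$ is scalar, has no zero, and satisfies
$$|\arg a|\le\vartheta<\pi(1-\alpha/2).$$
The symbol $b\not\equiv0$ may be tensor-valued. Put
$$K=\mathcal F^{-1}[\,b\,E(-a)\,].$$
The fundamental solution of $\partial_t^\alpha u+a(D)u=0$ is $p=\mathcal F^{-1}E_{\alpha,1}(-t^\alpha a)$. Let $\mathbb D_t^\sigma$ be the Riemann–Liouville derivative (integral, if $\sigma<0$). Applying it on the Fourier side gives
$$b(D)\,\mathbb D_t^\sigma p(t,x)=t^{-\sigma-\alpha(d+\mu)/m}K(t^{-\alpha/m}x).\tag{1}$$
It therefore suffices to study $K(x)$ for $x\ne0$. The *isotropic case* is $a=|\xi|^{2\beta}$, $b=|\xi|^{2\gamma}$, with $\beta>0$ and $\gamma\ge0$.

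**Known asymptotics.** In the isotropic case, Kim and Lim [KL, Theorems 2.1, 2.3, 2.4] state the order of $K$ at $0$ and $\infty$. For $\nabla^nK$ with $n\ge1$, and in the exponential regime, they give upper bounds only. They assume $\gamma\le\beta$ unless $(\alpha,\sigma)=(1,0)$. When $d=1$ and $\gamma=\beta$, they also assume $\sigma+\alpha\in\mathbb N$.

Precise asymptotics were obtained by Jo and Yang [JY] for stable kernels and their fractional derivatives ($\alpha=1$), and by Deng and Schilling [DS] for $p$ with $\alpha,\beta\le1$. Chen, Lee and Xia [CLX, Section 3] recently treated all $\beta>0$, for $\gamma=n=0$ and $\rho\ge\alpha$.

**Known global bounds and positivity** ($\gamma=0$). The Duhamel kernel $Q=\mathbb D_t^{1-\alpha}p$ corresponds to $\rho=\alpha$. For $\alpha<1$ and $\beta\le1$, global two-sided estimates of $p$ and $Q$ are in [CKKW]. For $\alpha>1$, the obstacle to such estimates is the sign of the kernel.

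- Kemppainen [Ke] determined when $p\ge0$, for $\beta\le1$.
- For $\beta=1$ and $\alpha>1$, Pskhu [Ps] showed that $Q\ge0$ exactly when $d\le3$.
- Chen, Hu, Hu and Huang [CHHH] proved $Q\ge0$ for $d=1$, $1<\alpha\le2\beta\le2$. They left open the case $\alpha>1$, $\beta<1$, $d\ge2$.
- Chen, Hu and Nualart [CHN, Theorem 4.6] give further sufficient conditions. Their Case III asserts $K\ge0$ for $1<\alpha<2\beta\le2$, $d\le3$, $\rho\ge\alpha$. We show that this assertion fails for $d=3$, and we find the correct range for $Q$.

References to [KL] and [CHN] are to the arXiv versions.

## 2. Results

### General symbols

Set
$$g(s)=\frac{\Gamma(1+s)\Gamma(-s)}{\Gamma(\rho+\alpha s)},\qquad s_j=-\frac{d+\mu+j}{m}\quad(j\in\mathbb N_0).$$
For $\Re s>s_0$, let $\Phi_s$ be the restriction of $\mathcal F^{-1}[ba^s]$ to $x\ne0$. It is homogeneous of degree $-d-\mu-ms$, and Lemma 1 continues it meromorphically in $s$. Let $h(z)=\Re z^{1/\alpha}$ if $|\arg z|\le\pi\alpha/2$, and $h(z)=0$ otherwise.

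**Theorem A.**

(i) For every $N\in\mathbb N$, as $|x|\to\infty$,
$$K(x)=\sum_{k=0}^{N-1}\frac{(-1)^k\Phi_k(x)}{\Gamma(\rho+\alpha k)}+O(|x|^{-d-\mu-mN}).$$

(ii) Let $S=(-\mathbb N)\cup\{s_j:j\ge0\}$. If $L>0$ and $-L\notin S$, then as $x\to0$,
$$K(x)=\sum_{s_*\in S,\ s_*>-L}\operatorname*{Res}_{s=s_*}g(s)\Phi_s(x)+O(|x|^{mL-d-\mu}).$$
Both expansions may be differentiated any number of times.

(iii) Let $k_\infty$ be the least $k\in\mathbb N_0$ such that $\rho+\alpha k\notin-\mathbb N_0$ and $ba^k$ is not a polynomial. If $k_\infty$ exists, then for some $C>0$,
$$\max_{|x|=r}|K(x)|\sim Cr^{-d-\mu-mk_\infty}\qquad(r\to\infty).$$

(iv) If $k_\infty$ does not exist, then $a$ is a polynomial, $m>\alpha$, and
$$\kappa:=\sup\{h(-a(\zeta)):\zeta\in\mathbb C^d,\ |\Im\zeta|=1\}\in(0,\infty).$$
Moreover,
$$\limsup_{|x|\to\infty}\frac{\log|K(x)|}{|x|^{m/(m-\alpha)}}=-\Big(1-\frac\alpha m\Big)\Big(\frac{\alpha}{m\kappa}\Big)^{\alpha/(m-\alpha)}.$$

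### All derivatives in the isotropic case

For $\lambda>-d-2\gamma$, put $\tau_\lambda=(\lambda+d+2\gamma)/(2\beta)$ and
$$\nu(\lambda)=\mathbf 1_{\{\tau_\lambda\in\mathbb N\}}+\mathbf 1_{\{\lambda\in2\mathbb N_0\}}-\mathbf 1_{\{\lambda+d\in-2\mathbb N_0\}}-\mathbf 1_{\{\rho-\alpha\tau_\lambda\in-\mathbb N_0\}}.$$
Let $P_n=[0,n)\cap2\mathbb Z$ if $d\ge2$, and $P_n=[0,n)\cap\mathbb Z$ if $d=1$. Define
$$\lambda_n=\min\{\lambda:\ \nu(\lambda)=2,\ \text{ or }\ \nu(\lambda)=1\text{ and }\lambda\notin P_n\}.$$
Only the numbers $2j$ and $2\beta k-d-2\gamma$ have to be tested.

**Theorem B.** Let $\beta>0$, $\gamma\ge0$, $\sigma\in\mathbb R$ and $n\in\mathbb N_0$ be arbitrary, and write $r=|x|$. In each formula, $C$ is a strictly positive constant.

(i) The number $\lambda_n$ exists, and as $r\to0$,
$$|\nabla^nK(x)|\sim Cr^{\lambda_n-n}|\log r|^{\epsilon}.$$
Here $\epsilon=1$ if $\nu(\lambda_n)=2$ and $\lambda_n\ge n$, and $\epsilon=0$ otherwise.

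(ii) If $\beta$ and $\gamma$ are not both integers, then as $r\to\infty$,
$$|\nabla^nK(x)|\sim Cr^{-d-2\gamma-2\beta k_\infty-n},$$
where $k_\infty=\min\{k\in\mathbb N_0:\rho+\alpha k\notin-\mathbb N_0,\ \gamma+\beta k\notin\mathbb N_0\}$.

(iii) If $\beta$ and $\gamma$ are integers, put
$$\omega=2\beta-\alpha,\quad \varphi=\frac{\pi(\beta-1)}{\omega},\quad\theta=\frac d2+2\gamma+\sigma+n,\quad Z=\omega\,\alpha^{\alpha/\omega}\Big(\frac r{2\beta}\Big)^{2\beta/\omega}.$$
Then $0\le\varphi<\pi/2$, and as $r\to\infty$,
$$|\nabla^nK(x)|=Cr^{-d-2\gamma-n}Z^\theta e^{-Z\cos\varphi}\Big(|\cos(Z\sin\varphi-\theta\varphi)|+O(Z^{-1})\Big).$$

Theorem B removes the parameter restrictions of [KL] and supplies the missing lower bounds. It also improves their upper bounds. For example, if $n\ge3$ and $2\beta>d+2\gamma+n$, then $\nabla^nK$ is bounded near $0$, whereas [KL] gives $O(r^{2-n})$.

It also corrects some lower bounds stated in [KL]:

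- Their Theorem 2.1(iii) fails for $\sigma\in\mathbb N$, because then $k_\infty\ne0$.
- Their Theorem 2.1(v) fails for $\beta\in\mathbb N$, because the decay is then exponential.
- Their Theorem 2.3(i) fails for $d=1$, $\gamma=\sigma=0$, $\alpha=2\beta>1$, because then $\lambda_0=2\beta-1>0$.

### Positivity and global bounds

In the next three statements, $a=|\xi|^{2\beta}$, $b=1$ and $\tau=d/(2\beta)$.

**Theorem C.**

(i) Suppose $\beta\le1$, $\alpha\le1+\beta$ and $\rho\ge\alpha\min(1,\tau)$. If $\alpha>1$, suppose also that $\rho\ge\alpha\tau-1$. Then $K(x)>0$ for every $x\ne0$.

(ii) $K$ takes both signs in each of the following cases:

- (a) $\beta>1$;
- (b) $\rho<\alpha\min(1,\tau)$, and either $\rho>-\alpha$ or $\alpha\ge1$;
- (c) $\rho=\alpha>1$ and $\tau>1+1/\alpha$.

In particular, let $\beta\le1$ and $\rho>-\alpha$. Assume either that $\alpha\le1$, or that $\alpha\le1+\beta$ and $\tau\le1+1/\alpha$. Then $K$ has no zero if and only if $\rho\ge\alpha\min(1,\tau)$.

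**Corollary D.** Let $n\in\mathbb N_0$, with $n\le1$ if $d=1$. Suppose that the hypotheses of Theorem C(i) hold with $d$ replaced by $d+2\lceil n/2\rceil$. Let $w_n$ be any positive continuous function on $(0,\infty)$ with the asymptotics given in Theorem B. Then
$$|\nabla^n\mathbb D_t^\sigma p(t,x)|\asymp t^{-\sigma-\frac{\alpha(d+n)}{2\beta}}\,w_n\big(t^{-\frac\alpha{2\beta}}|x|\big)\qquad\text{for all }t>0,\ x\ne0.$$
For $d\ge2$, $\alpha,\beta\le1$ and $\sigma\le1-\alpha$, this applies to every $n$.

**Corollary E.** Let $1<\alpha<2$. If $d\le2$, assume
$$\alpha\le\max\Big\{1+\beta,\ \tfrac14\big(d+\sqrt{d^2+16}\big)\Big\}.$$
Then
$$Q\ge0\iff \frac{d\alpha}{\alpha+1}\le2\beta\le2.$$
For all $t>0$ and $x\ne0$,
$$Q(t,x)\asymp\begin{cases}\min\{t^{\alpha-1-\frac{\alpha d}{2\beta}},\ t^{2\alpha-1}|x|^{-d-2\beta}\}&\text{if }\frac{d\alpha}{\alpha+1}<2\beta<2,\\[4pt]\min\{t^{-1-\alpha}|x|^{4\beta-d},\ t^{2\alpha-1}|x|^{-d-2\beta}\}&\text{if }\frac{d\alpha}{\alpha+1}=2\beta<2.\end{cases}$$

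This settles the question of [CHHH] for every $d\ge3$, and for $d=2$ with $\alpha\le(1+\sqrt5)/2$.

Positivity also holds in cases with $\alpha>\max(1,2\beta)$, which the cited results do not reach. Examples are $Q$ with $(d,\alpha,\beta)=(1,\frac32,\frac12)$ or $(2,\frac32,\frac35)$. Theorem C applies in higher dimensions too. For instance, the kernel of the initial velocity ($\rho=2$) is positive for $d=4$, $\beta=1$, $1<\alpha\le\frac32$.

A counterexample to Case III of [CHN] is $d=3$, $\rho=\alpha=1.1$, $2\beta=1.2$. It can be checked without Theorem C. Theorem A(ii) gives $K\sim-\Phi_{-2}/\Gamma(-\alpha)$ at the origin, and this is a negative multiple of $|x|^{-0.6}$.

**Sources of the methods.** Contour shifting and exponential asymptotics for Mellin–Barnes integrals are classical [Br]. The continuation of homogeneous distributions and the duality argument in Theorem A(iv) follow ideas of Gelfand and Shilov [GS]. For $\alpha=1$, sharp exponential constants go back to [EP, BD]. Malmsten's formula is a known test for infinite divisibility of gamma quotients [KP, W]. The new input for Theorem C is Lemma 3, which verifies that test up to the exact threshold.

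## 3. Proof of Theorem A

We use two standard facts. First, by [KS, (2.9.27)],
$$E(-z)=\frac1{2\pi i}\int_{\Re s=c}g(s)z^s\,ds\qquad(-1<c<0,\ |\arg z|<\pi(1-\alpha/2)).\tag{2}$$
Second, fix $\vartheta_1\in(\pi\alpha/2,\min(\pi,\pi\alpha))$. By [Po, Theorems 1.3, 1.4], as $|z|\to\infty$,
$$E(z)=\alpha^{-1}z^{(1-\rho)/\alpha}e^{z^{1/\alpha}}\mathbf 1_{\{|\arg z|\le\vartheta_1\}}+O(|z|^{-1}).\tag{3}$$
In addition, Stirling's formula gives, in each vertical strip and for $|\Im s|\ge1$,
$$|g(s)|\le C|s|^Ce^{-\pi(1-\alpha/2)|\Im s|}.\tag{4}$$

**Lemma 1.** The map $s\mapsto\Phi_s\in C^\infty(\mathbb R^d\setminus\{0\})$ extends meromorphically to $\mathbb C$. Its only possible poles are simple ones at the points $s_j$, with residues
$$\frac{(2\pi)^{-d}}{m\,j!}\int_{S^{d-1}}(ix\cdot e)^jb(e)a(e)^{s_j}\,de.$$
In each vertical strip, at a fixed positive distance from these points,
$$|\nabla^n\Phi_s(x)|\le C(1+|s|)^Ce^{\vartheta|\Im s|}|x|^{-d-\mu-m\Re s-n}.\tag{5}$$

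*Proof.* Take a radial $\chi\in C_c^\infty$ equal to $1$ near $0$. For $\Re s>s_0$, $x\neq0$ and large $N,J$,
$$\begin{aligned}(2\pi)^d\Phi_s(x)={}&|x|^{-2N}\int e^{ix\cdot\xi}(-\Delta)^N[(1-\chi)ba^s]\,d\xi\\&+\int\chi ba^s\Big(e^{ix\cdot\xi}-\sum_{j<J}\frac{(ix\cdot\xi)^j}{j!}\Big)d\xi\\&+\sum_{j<J}\frac1{j!}\int_{S^{d-1}}(ix\cdot e)^jba^s\,de\int_0^\infty\chi(r)r^{m(s-s_j)-1}dr.\end{aligned}$$
Fix a strip and $n$. For $N,J$ large, the first two integrals and their $x$-derivatives up to order $n$ converge absolutely and are holomorphic in the strip.

With $w=m(s-s_j)$, the radial integral equals $-w^{-1}\int_0^\infty\chi'(r)r^wdr$. Its only pole is at $w=0$, with residue $1$. This gives the continuation and the residues.

Each $\xi$-derivative of $a^s$ costs at most a factor $C(1+|s|)$, and $|a^s|\le|a|^{\Re s}e^{\vartheta|\Im s|}$. This proves (5) for $|x|=1$. Homogeneity persists under analytic continuation, so (5) holds for all $x\ne0$. ∎

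Choose $c\in(\max(-1,s_0),0)$. Insert $z=a(\xi)$ in (2), multiply by $b$, and pair with the Fourier transform of a test function. By (4), (5) and Fubini's theorem,
$$K(x)=\frac1{2\pi i}\int_{\Re s=c}g(s)\Phi_s(x)\,ds\qquad(x\ne0).\tag{6}$$
The integrand and all its $x$-derivatives decay exponentially in $\Im s$, because $\vartheta<\pi(1-\alpha/2)$.

**Parts (i)–(iii).** The residue of $g$ at an integer $k$ is $-(-1)^k/\Gamma(\rho+\alpha k)$. Move the line in (6) to $\Re s=N+\frac12$, and absorb the term $k=N$ in the error. This gives (i). Moving the line to $\Re s=-L$ gives (ii). In both cases (5) bounds the remainder and its derivatives.

For $k\ge0$, we have $\Phi_k\equiv0$ exactly when $\mathcal F^{-1}[ba^k]$ is supported at the origin, that is, when $ba^k$ is a polynomial. Hence (i) implies (iii).

**Part (iv): reduction to polynomials.** Suppose $k_\infty$ does not exist. Then $ba^k$ is a polynomial for all $k\ge k_0$, for some $k_0$. Fix a nonzero component of $b$, and let $B_j$ be the corresponding component of $ba^{k_0+j}$. Then $B_1^j=B_0^{j-1}B_j$ for all $j\ge1$. Unique factorization forces $B_0\mid B_1$, so $a$ is a polynomial.

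If $m\ge2$, then $m>\alpha$. If $m=1$, then $a$ is odd, so $\vartheta\ge\pi/2$ and $\alpha<1$. Thus $q:=m/\alpha>1$.

Next,
$$bE_{\alpha,\rho}(-a)=\sum_{k<k_0}\frac{b(-a)^k}{\Gamma(\rho+\alpha k)}+b(-a)^{k_0}E_{\alpha,\rho+\alpha k_0}(-a).$$
The finite sum is a polynomial, so it does not affect $K$ away from $0$. After changing $b$ and $\rho$, we may therefore assume that $b$ is a polynomial. Then $F=bE(-a)$ is entire on $\mathbb C^d$.

By continuity and homogeneity, there are $L\ge1$ and $\vartheta'<\pi(1-\alpha/2)$ such that $|\arg a(\xi+i\eta)|\le\vartheta'$ on the cone $|\xi|\ge L|\eta|$. On this cone $h(-a)=0$, so $\kappa<\infty$.

To see that $\kappa>0$, take a real unit vector $e$ and $z\in\mathbb C$ with $z^ma(e)=-1$. The number $z$ is not real, since $a$ has no negative values on $\mathbb R^d$. Then $h(-a(\zeta))>0$ at $\zeta=ze/|\Im z|$.

**Part (iv): upper bound.** By (3) and homogeneity,
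$$|F(\zeta)|\le C(1+|\zeta|)^Ce^{\kappa|\Im\zeta|^q}\quad\text{on }\mathbb C^d,$$
and $|F(\zeta)|\le C|\zeta|^\mu$ on the cone. Let $F_N=(-\Delta)^NF$ with $2N>d+\mu$. Cauchy's estimates, on polydiscs of radius $d^{-1/2}$ and of radius a small multiple of $|\xi|$ respectively, give
$$\begin{aligned}|F_N(\xi+i\eta)|&\le C(1+|\xi|+|\eta|)^Ce^{\kappa(|\eta|+1)^q}&&\text{everywhere},\\|F_N(\xi+i\eta)|&\le C|\xi|^{\mu-2N}&&\text{if }|\xi|>2L|\eta|.\end{aligned}$$
We may therefore shift the Fourier integral:
$$|x|^{2N}K(x)=(2\pi)^{-d}\int e^{ix\cdot(\xi+i\eta)}F_N(\xi+i\eta)\,d\xi.$$
Take $\eta=yx/|x|$. For every $\varepsilon>0$,
$$|K(x)|\le C_\varepsilon e^{-y|x|+(\kappa+\varepsilon)y^q}\qquad(|x|\ge1,\ y\ge0).$$
Put $q'=q/(q-1)$ and $c(\kappa)=(1-1/q)(q\kappa)^{-1/(q-1)}$. The functions $\kappa y^q$ and $c(\kappa)r^{q'}$ are Legendre transforms of each other. Optimizing in $y$ and letting $\varepsilon\to0$ shows that the upper limit in (iv) is at most $-c(\kappa)$, which is the claimed value.

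**Part (iv): sharpness.** Suppose the upper limit is smaller. Then for some $\kappa'\in(0,\kappa)$,
$$|K(x)|\le C|x|^{-d-1}e^{-c(\kappa')|x|^{q'}}\qquad(|x|\ge1).$$
Write $K=\chi K+(1-\chi)K$, where $\chi K$ is a compactly supported distribution. Taking Fourier transforms and using Legendre duality again,
$$|F(\zeta)|\le C(1+|\zeta|)^Ce^{\kappa'|\Im\zeta|^q+C|\Im\zeta|}.$$
The set $\{b\ne0\}$ is a dense cone in $\mathbb C^d$. Hence there is $\zeta$ with $|\Im\zeta|=1$, $b(\zeta)\ne0$ and $h(-a(\zeta))>\kappa'$. By (3), $\log|F(y\zeta)|\sim y^qh(-a(\zeta))$ as $y\to\infty$. This contradicts the last display. ∎

## 4. Proof of Theorem B

By the Riesz formula for $\mathcal F^{-1}|\xi|^{2z}$, equation (6) becomes
$$K(x)=\frac{\pi^{-d/2}}{2\pi i}\int_{\Re s=c}g(s)\,4^z\frac{\Gamma(d/2+z)}{\Gamma(-z)}\,r^{-d-2z}\,ds,\qquad z=\gamma+\beta s.\tag{7}$$
This is the function $p_{\sigma,\gamma}(1,x)$ of [KL].

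For radial $f$, the norm $|\nabla^nf|$ is radial. Consequently
$$|\nabla^nr^\lambda|=C_{n,\lambda}r^{\lambda-n},\qquad C_{n,\lambda}=0\iff\lambda\in P_n.\tag{8}$$
Indeed, the constant vanishes exactly when $r^\lambda$ is locally a polynomial of degree less than $n$.

**Part (i).** Put $s=-\tau_\lambda$. Up to an entire factor without zeros, the integrand of (7) is
$$\frac{\Gamma(-\lambda/2)}{\sin(\pi\tau_\lambda)\,\Gamma((\lambda+d)/2)\,\Gamma(\rho-\alpha\tau_\lambda)}\,r^\lambda.$$
Thus $\nu(\lambda)$ is the order of its pole, and there is no pole if $\nu(\lambda)\le0$.

If $\nu(\lambda)=1$, the residue is a nonzero multiple of $r^\lambda$, and (8) applies.

If $\nu(\lambda)=2$, then $\lambda\in2\mathbb N_0$ and the residue is $(c_1\log r+c_2)r^\lambda$ with $c_1\ne0$. For $\lambda\ge n$, its $n$-th derivative has norm $\sim Cr^{\lambda-n}|\log r|$ by (8). For $\lambda<n$ we have $\nabla^nr^\lambda=0$, so $\nabla^n(r^\lambda\log r)$ is homogeneous of degree $\lambda-n$. It is nonzero, because $r^\lambda\log r$ is not locally a polynomial.

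The claim now follows from Theorem A(ii), provided $\lambda_n$ exists. Suppose $\nu(\lambda)\le0$ for all large $\lambda$. Taking $\tau_\lambda=k$ gives $\rho-\alpha k\in-\mathbb N_0$ for all large integers $k$. Hence $\alpha=1$ and $\rho\in\mathbb Z$. Taking $\lambda=2j$ large then forces $\rho-\tau_\lambda\in-\mathbb N_0$. So $\tau_\lambda\in\mathbb N$ and $\nu(\lambda)=1$, a contradiction.

**Part (ii).** The function $|\xi|^{2\gamma+2\beta k}$ is a polynomial exactly when $\gamma+\beta k\in\mathbb N_0$. This holds for two consecutive values of $k$ only if $\beta$ and $\gamma$ are integers. So $k_\infty$ exists, and Theorem A(i) together with (8) gives the result.

For part (iii) we need a standard saddle-point estimate.

**Lemma 2.** Let $R(u)=1+O(|u|^{-1})$ be holomorphic in a right half-plane, and let $\varphi<\pi/2$. Uniformly for $|\arg\zeta|\le\varphi$, as $|\zeta|\to\infty$,
$$\frac1{2\pi i}\int\Gamma(u)R(u)\zeta^{-u}du=e^{-\zeta}\big(1+O(|\zeta|^{-1})\big).$$
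The integral is over any vertical line sufficiently far to the right.

*Proof.* For $R=1$, the integral equals $e^{-\zeta}$ by Mellin inversion. To estimate the contribution of $R-1$, put $X=\Re\zeta\asymp|\zeta|$ and $y_0=\tan\arg\zeta$, and integrate over $u=X(1+iy)$. On this line,
$$\frac d{dy}\Re\big[u\log(u/\zeta)-u\big]=-X(\arctan y-\arctan y_0).$$
Stirling's formula therefore gives
$$|\Gamma(u)\zeta^{-u}|\le CX^{-1/2}e^{-X}e^{-XI(y)},\qquad I(y)=\int_{y_0}^y(\arctan v-\arctan y_0)\,dv.$$
Since $y_0$ is bounded, $I(y)\ge c_0\min(|y-y_0|^2,|y-y_0|)$ for some $c_0>0$. Hence $\int|\Gamma(u)\zeta^{-u}||du|\le Ce^{-X}$. Finally, $R-1=O(1/X)$ on the line. ∎

**Part (iii).** The inequality $\varphi<\pi/2$ follows from $\alpha<2$. For integers $\beta$ and $\gamma$, the reflection formula gives
$$\frac{g(s)}{\Gamma(-z)}=\frac{\Gamma(1+z)}{\Gamma(\rho+\alpha s)}\frac{\sin\pi z}{\sin\pi s}=(-1)^\gamma\frac{\Gamma(1+z)}{\Gamma(\rho+\alpha s)}\sum_le^{i\pi ls},$$
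where $l$ runs over $1-\beta,3-\beta,\dots,\beta-1$.

The integrand of (7) now has no poles to the right of the line, so we move the line far to the right. Applying $\partial_r^n$ multiplies the integrand by $(-1)^n(d+2z)_nr^{-n}$, where $(\cdot)_n$ is the rising factorial. With $u=\omega s+\theta$, Stirling's formula gives
$$4^z(d+2z)_n\frac{\Gamma(d/2+z)\Gamma(1+z)}{\Gamma(\rho+\alpha s)}\,r^{-2\beta s}=C\,\Gamma(u)R(u)Z^{-\omega s}.$$
Here $C>0$, and $R$ is independent of $r$ and satisfies the hypothesis of Lemma 2.

Put $Z_l=Ze^{-i\pi l/\omega}$. Then $|\arg Z_l|\le\varphi$ and $Z^{-\omega s}e^{i\pi ls}=Z_l^{\theta-u}$. Lemma 2 yields
$$\partial_r^nK=(-1)^{\gamma+n}C\,r^{-d-2\gamma-n}\sum_lZ_l^\theta e^{-Z_l}\big(1+O(Z^{-1})\big).$$
The terms $l=\pm(\beta-1)$ dominate and produce the stated cosine. When $\beta=1$ there is only the term $l=0$. Finally,
$$\nabla^nK=(\partial_r^nK)(x/r)^{\otimes n}+O\Big(\sum_{1\le j<n}r^{j-n}|\partial_r^jK|\Big).$$
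By the formula just proved, the last sum is absorbed in the $O(Z^{-1})$ term. ∎

## 5. Proof of Theorem C and the corollaries

Now $\gamma=0$. Define
$$M(s)=\frac{\Gamma(\beta(\tau+s))\,\Gamma(1+s)}{\Gamma(\rho+\alpha s)}\cdot\frac{\Gamma(1-s)}{\Gamma(1-\beta s)},\qquad f(y)=\frac1{2\pi i}\int_{\Re s=c}M(s)e^{-sy}ds.$$
Equation (7) says that
$$|x|^dK(x)=\beta\pi^{-d/2}f\big(2\beta\log(|x|/2)\big).$$
The function $M$ is holomorphic for $\Re s\in J$, where
$$J=(-\min(1,\tau),1)\ \text{ if }\rho\ne\alpha,\qquad J=(-\min(2,\tau),1)\ \text{ if }\rho=\alpha.$$
In the second case the pole of $\Gamma(1+s)$ at $-1$ cancels. Also, $M$ decays exponentially in $\Im s$. Shifting the line gives $f(y)=O(e^{-c'y})$ on $\mathbb R$ for each $c'\in J$. By Fourier inversion,
$$M(s)=\int_{\mathbb R}e^{sy}f(y)\,dy\qquad(\Re s\in J),\tag{9}$$
with absolute convergence.

In particular, $K$ is integrable on $\mathbb R^d\setminus\{0\}$. It has no additional part supported at $0$, since the Fourier transform of such a part would be a polynomial tending to zero at infinity.

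### Proof of Theorem C(ii)

The function $f$ is real, continuous and not identically zero. By (9), it takes both signs whenever $M$ has a zero in $J$.

In case (a), $s=1/\beta$ is such a zero. In case (c), $s=-1-1/\alpha$ is one. In case (b) with $\rho>-\alpha$, take $s=-\rho/\alpha$.

There remains case (b) with $\rho\le-\alpha$ and $\alpha\ge1$. The interval $\rho+\alpha J$ then consists of negative numbers and has length greater than $1$. It contains a pole of $\Gamma$, which gives a zero of $M$. ∎

### The key inequality

For $A,v>0$, let $H_A(v)=(1-e^{-v/A})^{-1}$. This is increasing in $A$.

**Lemma 3.** For $A,B,v>0$,
$$H_{A+B}\le H_A+e^{-v/(2B)}H_B\qquad\text{if }A\le B,\tag{10}$$
$$H_{A+B}\le H_A+e^{-v/(A+B)}H_B\qquad\text{if }A\ge B.\tag{11}$$

*Proof.* With $y=v/(2A)$ we have $\partial_AH_A=v^{-1}(y/\sinh y)^2$, which increases with $A$. So $H_A$ is convex in $A$. For $A\le B$ it follows that
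$$H_{A+B}-H_A\le H_{2B}-H_B=e^{-v/(2B)}H_B,$$
which is (10).

Now let $A\ge B$. Put $y_0=v/(A+B)$, $y_1=v/A$, $y_2=v/B$ and $\psi(y)=1-e^{-y}$. Then
$$H_{A+B}-H_A=e^{-y_0}\frac{\psi(y_1-y_0)}{\psi(y_0)\psi(y_1)}.$$
So (11) is equivalent to
$$\psi(y_1-y_0)\psi(y_2)\le\psi(y_0)\psi(y_1).\tag{12}$$
We have $(y_1-y_0)y_2=y_0y_1$ and $y_0<y_1\le y_2$. Hence the pair $(\log(y_1-y_0),\log y_2)$ has the same sum as $(\log y_0,\log y_1)$ and is at least as spread out. The function $w\mapsto\log\psi(e^w)$ is concave, since its derivative is the decreasing function $y/(e^y-1)$ evaluated at $y=e^w$. This proves (12). ∎

### Proof of Theorem C(i)

After a change of variable, Malmsten's formula reads, for $A,u>0$ and $\Re s>-u$,
$$\log\frac{\Gamma(A(u+s))}{\Gamma(Au)}=A\frac{\Gamma'(Au)}{\Gamma(Au)}s+\int_0^\infty(e^{-sv}-1+sv)\,e^{-uv}H_A(v)\frac{dv}v.$$
The hypotheses give $\rho>0$, so $M(0)>0$. Apply the formula to the five factors of $M$. For imaginary $s$ and some real $c_1$,
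$$\log\frac{M(s)}{M(0)}=c_1s+\int_0^\infty(e^{-sv}-1+sv)L_-\frac{dv}v+\int_0^\infty(e^{sv}-1-sv)L_+\frac{dv}v,\tag{13}$$
where
$$L_+=e^{-v}H_1-e^{-v/\beta}H_\beta,\qquad L_-=e^{-\tau v}H_\beta+e^{-v}H_1-e^{-\rho v/\alpha}H_\alpha.$$
Since $\beta\le1$, we have $L_+\ge0$. We prove $L_-\ge0$ in three cases.

*Case 1: $\tau\ge1$ and $\alpha\le1$.* Here $\rho\ge\alpha$, so $e^{-\rho v/\alpha}H_\alpha\le e^{-v}H_1$.

*Case 2: $\tau\ge1$ and $\alpha>1$.* Apply (11) with $A=1$ and $B=\alpha-1\le\beta$. Since $\rho/\alpha\ge1$ and $(\rho+1)/\alpha\ge\tau$,
$$e^{-\rho v/\alpha}H_\alpha\le e^{-\rho v/\alpha}H_1+e^{-(\rho+1)v/\alpha}H_{\alpha-1}\le e^{-v}H_1+e^{-\tau v}H_\beta.$$

*Case 3: $\tau<1$.* Here $\rho/\alpha\ge\tau\ge\frac12$. Use $\alpha\le1+\beta$, and then (10) with $A=\beta$ and $B=1$:
$$e^{-\rho v/\alpha}H_\alpha\le e^{-\tau v}H_{1+\beta}\le e^{-\tau v}H_\beta+e^{-(\tau+1/2)v}H_1\le e^{-\tau v}H_\beta+e^{-v}H_1.$$

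Both $L_\pm$ are $O(1/v)$ at $0$ and decay exponentially at infinity. So (13) is a Lévy–Khintchine representation, and $M(iy)/M(0)$ is the characteristic function of an infinitely divisible law. By (9), this law has density $f/M(0)$.

It remains to prove strict positivity. The convolution square root of this law has a characteristic function of modulus $|M(iy)/M(0)|^{1/2}$, which decays exponentially. It therefore has a bounded real-analytic density $f_{1/2}\ge0$, whose zeros are isolated. Hence $f=M(0)\,f_{1/2}*f_{1/2}>0$ everywhere. ∎

The last assertion of Theorem C follows from (i) and (ii)(b), because $\tau\le1+1/\alpha$ implies $\alpha\tau-1\le\alpha\min(1,\tau)$.

### Proof of Corollary D

Write the kernel in dimension $d$ as $K(x)=k_d(r^2)$. Differentiating (7) gives $k_d'=-\pi k_{d+2}$. By Theorem C(i), the derivative $k_d^{(\lceil n/2\rceil)}$ therefore has no zero.

Let $e=x/r$. If $n\ge2$, let $v$ be a unit vector orthogonal to $e$. From $K(re+yv)=k_d(r^2+y^2)$ we obtain
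$$\partial_v^{2j}K(x)=\frac{(2j)!}{j!}k_d^{(j)}(r^2),\qquad\partial_e\partial_v^{2j}K(x)=2r\frac{(2j)!}{j!}k_d^{(j+1)}(r^2).$$
For $j=0$ these identities do not involve $v$. Thus $\nabla^nK$ has no zero.

The ratio $|\nabla^nK|/w_n$ is a positive continuous function of $r$. By Theorem B it has positive finite limits at $0$ and $\infty$; note that $\varphi=0$ when $\beta=1$. So the ratio is bounded above and below, and scaling by (1) finishes the proof. ∎

### Proof of Corollary E

Take $\rho=\alpha$. The inequality $d\alpha/(\alpha+1)\le2\beta$ is equivalent to $\tau\le1+1/\alpha$. Necessity therefore follows from Theorem C(ii)(a) and (c).

For sufficiency, Theorem C(i) applies once we know that $\alpha\le1+\beta$. If this is not assumed, then $\alpha\le\frac14(d+\sqrt{d^2+16})$; for $d\ge3$ that bound is automatic. It is equivalent to $2(\alpha^2-1)\le d\alpha$, and so
$$\beta\ge\frac{d\alpha}{2(\alpha+1)}\ge\alpha-1.$$

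For the estimates, let $\beta<1$. Then $k_\infty=1$. Since $\tau<2$, the only possible negative value of $\lambda_0$ has $\tau_\lambda=1$, and there $\nu\le0$ because $\rho=\alpha$.

If $\tau<1+1/\alpha$, then $\nu(0)=1$, including when $\tau=1$. So $\lambda_0=0$.

If $\tau=1+1/\alpha$, then $\nu(0)=0$. The next candidate is $\lambda=4\beta-d=2\beta(1-1/\alpha)\in(0,1)$. It has $\tau_\lambda=2$ and $\nu(\lambda)=1$, so $\lambda_0=4\beta-d$.

Corollary D with $n=0$ now gives both estimates. ∎

## 6. What is not settled

Theorems A and B hold for all parameters in their stated settings. The sign classification is not complete. For $Q$, the only undecided range is
$$d\le2,\qquad \frac{d\alpha}{2(\alpha+1)}\le\beta<\alpha-1.$$
For general $\rho$, the cases outside Theorem C are also not decided here.

The criterion of Corollary E fails in part of the displayed range, so some extra hypothesis is needed for $d\le2$. Take $d=2$ and $\beta=\frac34$. Then $d\alpha/(\alpha+1)\le2\beta\le2$ for every $\alpha<2$, and $c=-\frac54$ lies in $J$.

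Suppose $Q\ge0$ along a sequence $\alpha\uparrow2$. By (9), $|M(c+iy)|\le M(c)$ for all real $y$, and this inequality passes to the limit $\rho=\alpha=2$. For those values $M(c)$ is finite, while Stirling's formula gives $|M(c+iy)|\asymp|y|^{1/8}$ as $|y|\to\infty$. This is a contradiction. Hence $Q$ changes sign for all $\alpha$ sufficiently close to $2$.
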